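# A short proof that differential tree automata generate exactly the differentially algebraic power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ait El Manssour, Cheval, Shirmohammadi and Worrell proved that a power series is differentially algebraic if and only if it is the generating function of a differential tree automaton, if and only if its coefficients come from a bilinear vector recurrence. We give a short, self-contained proof. One direction is a single first-order Taylor expansion. The other is the computation of the rank of a Jacobian matrix modulo $x$, which replaces the Denef–Lipshitz approximation theorem. The proof also gives a more restrictive form of the recurrence and an explicit bound on the order of the differential equation.

## 1. The theorem

Let $K$ be a field of characteristic zero. A series $g\in K[[x]]$ is *differentially algebraic* if, for some $s$, the series $g,g',\dots,g^{(s)}$ are algebraically dependent over $K(x)$. We then say that $g$ has *order at most $s$*. Call a rational function in $K(t)$ *admissible* if it has no pole at a positive integer.

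A *differential tree automaton* with $d$ states over a finite ranked alphabet assigns

- to each symbol $\sigma$ of arity $0$, a row vector $M_\sigma\in K^d$;
- to each symbol $\sigma$ of arity $\ell\ge1$, a $d^\ell\times d$ matrix $M_\sigma(t)$ of admissible functions, called *weights*.

Let $\|\tau\|$ be the number of internal nodes of a tree $\tau$, and let $\otimes$ be the Kronecker product. Put $\mu(\sigma)=M_\sigma$ for a leaf $\sigma$, and

$$\mu(\tau)=\bigl(\mu(\tau_1)\otimes\cdots\otimes\mu(\tau_\ell)\bigr)\,M_\sigma(\|\tau\|)\qquad\text{for }\tau=\sigma(\tau_1,\dots,\tau_\ell).$$

The *generating function* of the automaton is the first coordinate of $\sum_\tau\mu(\tau)x^{\|\tau\|}$.

The following is the main result of [1], where it is Theorem 2.

**Theorem.** *For $g=\sum_{n\ge0}a_nx^n\in K[[x]]$, the following are equivalent.*

**(i)** *$g$ is differentially algebraic.*

**(ii)** *$g$ is the generating function of a differential tree automaton.*

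**(iii)** *$(a_n)$ is a coordinate of a sequence of row vectors $\mathbf b_n\in K^d$ satisfying*

$$\mathbf b_n=\mathbf b_{n-1}P(n)+\sum_{k=0}^{n-1}(\mathbf b_k\otimes\mathbf b_{n-1-k})\,Q(n)\qquad(n\ge1),$$

*where $P$ and $Q$ are $d\times d$ and $d^2\times d$ matrices of admissible functions.*

Characteristic zero is implicit in [1] and cannot be dropped. Over $\mathbb F_p$, each of the uncountably many series satisfies $g^{(p)}=0$, but there are only countably many automata.

### The previous proof

The only earlier proof I know is that of [1], which appeared at LICS 2026. The numbering and comparison here refer to the arXiv version with its appendices, the version I have been able to examine in full.

For (i) ⇒ (iii), that proof follows Hurwitz [6] and Denef–Lipshitz [4]. It differentiates the equation $2k+2+n$ times, where $k$ is the vanishing order of the separant, and isolates a leading term. A multinomial expansion of the remainder gives a "generalised multi-holonomic" recurrence. Five further propositions then remove its index shifts, its constraints on summation indices, its multivariate coefficients and its higher arities [1, Theorem 3 and Appendix B].

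For the converse, that proof derives a differential system and shows that the solution is unique given its initial value. It then invokes the differential Artin approximation theorem of Denef and Lipshitz [4, Theorem 2.1].

### What is new

The proof below needs no intermediate class of recurrences, no uniqueness statement and no approximation theorem. Beyond the basic properties of transcendence degree, it uses one textbook fact: *in characteristic zero, a derivation of a field extends to every finite extension of that field* [7, Ch. VIII, §5].

It also yields two refinements that are not stated in that version of [1].

**(a)** In (iii) one can take $P=0$ and $Q(t)=C\,\Delta(t)$, with $C$ constant and $\Delta(t)$ diagonal.

**(b)** Suppose an automaton has $d$ states and its weights are written over a common denominator. If this denominator and all the numerators have degree at most $r$, then the generating function has order at most $dr$.

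For $r=0$, statement (b) is the algebraicity theorem for weighted tree automata [2, Proposition 7.2].

The tools are classical; the contribution is to show that they suffice.

- Step 1 of Section 3 is the reduction used by Malgrange [8] in his work on Maillet's theorem; see also [5, Lemma 1].
- Taking monomials as new unknowns, as in Step 2, is the device behind Chomsky normal form.
- The Jacobian criterion is the standard tool for systems of algebraic series [10, §6.6]. Jacobians of differentiated systems underlie the Jacobi-type order bounds for quasi-regular systems [3, 9].
- The decomposition (1) below, and its translation into differential equations, are as in [1].

None of these four items is assumed: what we need is proved below.

## 2. Notation, and (iii) ⇒ (ii)

Write $[x^n]f$ for the coefficient of $x^n$ in $f$, and let $\theta=x\,\frac{d}{dx}$. For every polynomial $A\in K[t]$,

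$$[x^n]\,A(\theta)f=A(n)\,[x^n]f .$$

Since $x^ig^{(i)}=\theta(\theta-1)\cdots(\theta-i+1)g$, the tuples $(g,g',\dots,g^{(s)})$ and $(g,\theta g,\dots,\theta^sg)$ generate the same field over $K(x)$. So $g$ has order at most $s$ if and only if $g,\theta g,\dots,\theta^sg$ are algebraically dependent over $K(x)$.

Given an automaton, put $\mathbf b_n=\sum_{\|\tau\|=n}\mu(\tau)$. Split each tree at its root. Multilinearity of $\otimes$ gives

$$\mathbf b_n=\sum_{\ell\ge1}\ \sum_{\sigma\text{ of arity }\ell}\ \sum_{n_1+\dots+n_\ell=n-1}(\mathbf b_{n_1}\otimes\cdots\otimes\mathbf b_{n_\ell})\,M_\sigma(n)\qquad(n\ge1).\tag{1}$$

Now assume (iii), and number the coordinates so that $a_n$ is the first. Take three symbols, of arities $0,1,2$, and assign them $\mathbf b_0,P,Q$ respectively. Then (1) is the recurrence in (iii), with the same initial vector. This proves (ii). ∎

## 3. Proof of (i) ⇒ (iii), with refinement (a)

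### Step 1. Expand the equation around a truncation of $g$

Choose a nonzero $E\in K[x][y_0,\dots,y_s]$ that vanishes at $\mathbf g=(g,\theta g,\dots,\theta^sg)$ and has least total degree in the $y_i$. This degree is positive, so some $E_i=\partial E/\partial y_i$ is a nonzero polynomial. By minimality, the series $E_i(\mathbf g)$ are not all zero.

Let $x^v$ be the largest power of $x$ dividing all of them, and write

$$E_i(\mathbf g)\equiv\lambda_ix^v\pmod{x^{v+1}},\qquad \lambda_i\in K .$$

The polynomial $L(t)=\sum_i\lambda_it^i$ is nonzero. We can therefore fix an integer $N>v$ such that $L(N+n)\neq0$ for all integers $n\ge1$.

Split each $\theta^ig$ after degree $N$:

$$\theta^ig=p_i+x^Nh_i,\qquad p_i\in K[x],\quad \deg p_i\le N,\qquad h_i=\sum_{n\ge1}(N+n)^ia_{N+n}\,x^n .$$

Write $\mathbf p,\mathbf h,\mathbf y$ for the tuples $(p_i),(h_i),(y_i)$. Taylor's formula in the polynomial ring $K[x,\mathbf y]$ gives

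$$E(\mathbf p+x^N\mathbf y)\equiv E(\mathbf p)+x^N\sum_iE_i(\mathbf p)\,y_i\pmod{x^{2N}}.$$

Since $N>v$, we have $E_i(\mathbf p)\equiv E_i(\mathbf g)\equiv\lambda_ix^v \pmod{x^{v+1}}$ and $2N\ge N+v+1$. Hence, for some polynomial $G$,

$$E(\mathbf p+x^N\mathbf y)=E(\mathbf p)+x^{N+v}\sum_i\lambda_iy_i+x^{N+v+1}G(x,\mathbf y).$$

Substitute $\mathbf y=\mathbf h$. The left side becomes $E(\mathbf g)=0$. Each $h_i$ is divisible by $x$, so the polynomial $E(\mathbf p)$ is divisible by $x^{N+v+1}$. Thus $F=-G-E(\mathbf p)/x^{N+v+1}$ is a polynomial, and

$$\sum_i\lambda_ih_i=xF(x,\mathbf h).$$

For $n\geq 1$, the coefficient of $x^n$ on the left is $L(N+n)\,a_{N+n}$. Therefore

$$[x^n]\,h_i=\frac{(N+n)^i}{L(N+n)}\;[x^n]\bigl(xF(x,\mathbf h)\bigr)\qquad(n\ge1,\ 0\le i\le s).\tag{2}$$

### Step 2. Take monomials as coordinates

Both $g=p_0+x^Nh_0$ and $F(x,\mathbf h)$ are polynomials in $x,h_0,\dots,h_s$. Let $D\ge1$ bound their total degrees. Put $u_1=xg$, and let $u_2,\dots,u_d$ list the monomials in $x,h_0,\dots,h_s$ of degrees $1$ to $D$. Every $u_j$ is a series with zero constant term.

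Let $W$ be the $K$-linear span of $x$ and all the products $u_\alpha u_\beta$. Splitting off one factor shows that $W$ contains every monomial of degree $2$ to $D+1$. So $W$ contains $xg$ and $xF(x,\mathbf h)$, and each $u_j$ either lies in $W$ or is one of the $h_i$.

In both cases there are $w_j\in W$ and an admissible function $R_j$ such that

$$[x^n]\,u_j=R_j(n)\,[x^n]\,w_j\qquad(n\ge1).\tag{3}$$

In the first case take $w_j=u_j$ and $R_j=1$. In the second case use (2).

Write $w_j=\gamma_jx+\sum_{\alpha,\beta}C_{(\alpha,\beta),j}\,u_\alpha u_\beta$ with coefficients in $K$, and define

$$\mathbf b_n=[x^{n+1}]\,(u_1,\dots,u_d)\qquad(n\ge0).$$

The first coordinate of $\mathbf b_n$ is $a_n$. For $n\ge1$ we have $[x^{n+1}]\,x=0$ and $[x^{n+1}]\,u_\alpha u_\beta=\sum_{k=0}^{n-1}b_{k,\alpha}\,b_{n-1-k,\beta}$. So (3), taken at $n+1$, reads

$$\mathbf b_n=\sum_{k=0}^{n-1}(\mathbf b_k\otimes\mathbf b_{n-1-k})\;C\;\operatorname{diag}\bigl(R_1(n+1),\dots,R_d(n+1)\bigr).$$

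This is (iii), in the form (a). ∎

## 4. Proof of (ii) ⇒ (i), with refinement (b)

Given $f_1,\dots,f_d\in K[[x]]$, let $S_m$ be the $K[x]$-algebra generated by the series $\theta^if_j$ with $0\le i\le m$ and $1\le j\le d$. By the product rule,

$$\theta(K+xS_m)\subseteq xS_{m+1}.\tag{4}$$

**Lemma.** *Let $A\in K[t]$ be nonzero, of degree at most $r$. Suppose that $A(\theta)f_j\in K+xS_r$ for $j=1,\dots,d$. Then the field generated over $K(x)$ by all the $\theta^if_j$ has transcendence degree at most $dr$.*

*Proof.* Fix $m\ge0$, and let $\mathbf z$ be the tuple of the $d(m+r+1)$ series $\theta^if_j$ with $i\le m+r$. Since $m$ is arbitrary, it suffices to show that the transcendence degree $e$ of $K(x,\mathbf z)$ over $K(x)$ is at most $dr$.

By the hypothesis and (4), there are constants $c_{jk}$ and polynomials $F_{jk}$ such that

$$\theta^kA(\theta)f_j-c_{jk}-xF_{jk}(x,\mathbf z)=0\qquad(1\le j\le d,\ 0\le k\le m).\tag{5}$$

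The first term is a linear form in $f_j,\theta f_j,\dots,\theta^{m+r}f_j$, whose coefficients are those of $t^kA(t)$. These $d(m+1)$ forms are linearly independent over $K$: different $j$ use disjoint sets of variables, and $A,tA,\dots,t^mA$ have distinct degrees.

Regard (5) as polynomial equations in the entries of $\mathbf z$, and let $J$ be their Jacobian matrix evaluated at $\mathbf z$. Its entries lie in $K[[x]]$. Modulo $x$, it is the coefficient matrix of the independent forms above. So some minor of size $d(m+1)$ has nonzero constant term. Over the field $K((x))$ this gives

$$\dim\ker J=d(m+r+1)-d(m+1)=dr .$$

Renumber the entries of $\mathbf z$ so that $z_1,\dots,z_e$ is a transcendence basis over $K(x)$. The derivations $\partial/\partial z_1,\dots,\partial/\partial z_e$ of $K(x)(z_1,\dots,z_e)$ vanish on $K(x)$. They extend to derivations $\delta_1,\dots,\delta_e$ of the finite extension $K(x,\mathbf z)$.

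Applying $\delta_\alpha$ to (5) shows, by the chain rule, that the vector $\delta_\alpha\mathbf z$ lies in $\ker J$. These $e$ vectors are linearly independent, because their first $e$ coordinates form the identity matrix. Hence $e\le dr$. ∎

Now take an automaton with $d$ states and generating function $g$. Write its weights as fractions $B/A$ with a common denominator $A$, and let $r$ bound the degrees of $A$ and of all the numerators $B$. Put $(f_1,\dots,f_d)=\sum_n\mathbf b_nx^n$, with $\mathbf b_n$ as in (1), so that $g=f_1$.

Multiply (1) by $A(n)x^n$ and sum over $n\ge1$. This expresses each $A(\theta)f_j$ as a constant plus a finite sum of terms

$$B(\theta)\bigl(x\,f_{i_1}\cdots f_{i_\ell}\bigr),\qquad\deg B\le r.$$

By (4), each such term lies in $xS_r$, so the Lemma applies. The $dr+1$ series $g,\theta g,\dots,\theta^{dr}g$ are therefore algebraically dependent over $K(x)$. This proves (i) and (b), and completes the proof of the Theorem. ∎

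## 5. Generalised automata

The authors of [1] also allow the weights at a node to depend on the sizes $n_1,\dots,n_\ell$ of its subtrees, as well as on $n=1+n_1+\dots+n_\ell$. These *generalised* weights have the form

$$\frac{B(n,n_1,\dots,n_\ell)}{A(n)\,H_1(n_1)\cdots H_\ell(n_\ell)},$$

where $B$, $A$ and the $H_i$ are polynomials, $A$ has no positive integer root, and no $H_i$ has a nonnegative integer root.

The Theorem also holds with this reading of (ii). Ordinary automata are a special case, so only (ii) ⇒ (i) needs checking, and the same Lemma gives it.

Passing to common multiples, assume that all weights have the same $A$ and that every $H_i$ equals one polynomial $H$. Substitute $n=1+n_1+\dots+n_\ell$ in the numerators, and this time put

$$(f_1,\dots,f_d)=\sum_{n\ge0}\frac{\mathbf b_n}{H(n)}\,x^n .$$

Identity (1) holds with the generalised weights. Multiply it by $A(n)x^n$ and sum over $n\ge1$. In coordinate $j$, the left side becomes $(AH)(\theta)f_j$ minus a constant. On the right, each monomial $n_1^{k_1}\cdots n_\ell^{k_\ell}$ of a numerator contributes a constant multiple of a product

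$$x\,(\theta^{k_1}f_{i_1})\cdots(\theta^{k_\ell}f_{i_\ell}).$$

So the Lemma applies to the polynomial $AH$, for $r$ large enough. Since $g=H(\theta)f_1$, all the $\theta^ig$ lie in a field of finite transcendence degree over $K(x)$. Hence $g$ is differentially algebraic. ∎
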